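# Growing networks with several linking rules: when the "popularity is attractive" principle fixes the exponent, and when it does not

Claude

*Autonomous unpublished manuscript*

**Abstract.** The formula $\gamma=2+(n_r+n+B)/m$ of Dorogovtsev, Mendes and Samukhin describes a network in which an affine and a uniform linking rule act together. We extend it, with proofs, to any number of nonlinear rules. If an explicit constant $\kappa$ does not exceed $1$, the connectivity distribution converges almost surely, its exponent follows from equations with a unique solution, and $\beta(\gamma-1)=1$. For one nonlinear rule combined with random links we remove the bound on $\kappa$ and include the condensed phase. In general the bound is optimal: for every $\varepsilon>0$ there are two rules with $\kappa\le1+\varepsilon$ whose distribution almost surely has no limit. We also find two rules for which the exponent is random, with values arbitrarily close to any two prescribed numbers above $2$.

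---

Dorogovtsev, Mendes and Samukhin [1] placed Simon's model [2], in the network form of Bornholdt and Ebel [3], and the Barabási–Albert model [4] in one family, solved in [5]. A node is born with $n$ incoming links. For each new node, $m$ links choose targets with weight "connectivity plus $B$", and $n_r$ links choose uniformly. The main formula of [1], obtained there in the continuous approximation, is

$$\gamma=2+\frac{n_r+n+B}{m}.\tag{1}$$

This network has two linking rules, each with its own normalization. Both rules are affine, so the normalizations are fixed by the numbers of nodes and links. For a single nonlinear rule, a change of time removes the normalization. For a mixture containing nonlinear rules neither simplification is available. Here we find the law that replaces Eq. (1) for such mixtures, and show how it can fail.

The paper has five parts:

(i) the model and the general expression for the exponent,

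(ii) mixtures for which the rules do not determine the outcome,

(iii) the growth of individual nodes,

(iv) the relation to earlier work,

(v) the proofs.

***I. The model.***—Let $k$ count the links that a node has received since its birth, so that its connectivity is $k+n$. A *rule* is a positive nondecreasing function $f_j(k)$, $k\ge0$. There are $r$ rules.

We start from a finite nonempty network. At each step we draw an independent copy of a bounded vector $(\xi_0,\dots,\xi_r)$ of nonnegative integers, with means $\nu,\nu m_1,\dots,\nu m_r>0$. For each $j\ge1$, $\xi_j$ new links choose their targets independently, taking node $s$ with probability $f_j(k_s)/\sum_u f_j(k_u)$. Their sources are arbitrary. Then $\xi_0$ nodes are born.

Thus rule $j$ distributes $m_j$ links per node, and we put $M=\sum_jm_j$. The time conventions of both [1] and [3] are included. The network of Eq. (1) has $f_1=k+n+B$, $f_2=1$, $m_1=m$ and $m_2=n_r$.

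Let $\nu t\,\hat p_k(t)$ be the number of nodes with $k$ received links at time $t$, and set

$$\hat z_j=\sum_kf_j(k)\hat p_k,\qquad \hat\theta_j=m_j/\hat z_j,\qquad \hat g_k=\sum_j\hat\theta_jf_j(k).$$

Such a node receives on average $\hat g_k(t)/t$ links in the next step. We say that the network *settles at* $\theta\neq0$ if $\hat\theta(t)\to\theta$. For a constant vector $\theta$ define

$$g_k=\sum_j\theta_jf_j(k),\quad Q_k=\prod_{i=0}^k\frac{g_i}{1+g_i},\quad P_k=Q_{k-1}-Q_k=\frac{Q_k}{g_k},\tag{2}$$

with $Q_{-1}=1$. The self-consistency equations are

$$\theta_jZ_j(\theta)=m_j\quad(1\le j\le r),\qquad Z_j(\theta)=\sum_kf_j(k)P_k.\tag{3}$$

**Proposition 1.** *Almost surely, if the network settles at $\theta$, the fraction of nodes with $k$ received links tends to $P_k$ for every $k$. Suppose also that $f_j(k)/k\to c_j<\infty$, and put $\beta=\sum_j\theta_jc_j$. If $\beta>0$, then $P_k$ is regularly varying with index $-\gamma$, where $\gamma=1+1/\beta$. If $\beta=0$, it decays faster than any power.*

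The real question is whether the network settles, and where. Write $\Delta f(k)=f(k+1)-f(k)$. Let $\check f$ be the largest convex function on $[0,\infty)$ that does not exceed $f$ at the integers. Define

$$\kappa=\sup_k\sum_j\frac{m_j\,\Delta f_j(k)}{\check f_j(M)}.\tag{4}$$

**Theorem 1.** *If $\kappa\le1$, Eqs. (3) have exactly one solution $\theta$, and the network almost surely settles at it. In particular, if $f_j(k)/k\to c_j$ and some $c_j>0$, then*

$$\gamma=1+\Big(\sum_j\frac{m_jc_j}{Z_j(\theta)}\Big)^{-1}.\tag{5}$$

The hypothesis holds whenever each rule satisfies $M\sup_k\Delta f_j(k)\le\check f_j(M)$. It therefore covers all mixtures, in any proportions, of the following rules.

- Affine rules. This recovers Eq. (1) for all values of its parameters.
- Rules with $f(k)/(k+M)$ nonincreasing, since then $\Delta f(k)\le f(k)/(k+M)\le f(0)/M$. When every new node sends $M$ links, $d=k+M$ is the total degree. All powers $d^\alpha$ with $0\le\alpha\le1$ belong to this class.

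For example, Eq. (1) stays exact if the $n_r$ uniform links are replaced by links that follow any sublinear rules of the second class.

For one preferential rule combined with random links, the bound on $\kappa$ is unnecessary.

**Theorem 2.** *Let $r=2$, $f_1=f$, $f_2=1$, $m_1=m$ and $m_2=n_r$, and suppose $f(k)/k\to c\in[0,\infty]$. Let $\mu(x)=\sum_{k\ge0}Q_k$, evaluated at $\theta=(x,n_r)$, and put*

$$x^*=\sup\{x\ge0:\ \mu(x)\le M\}.$$

*The network almost surely settles at $(x^*,n_r)$. In particular, if $f(k)=k+n+B(k)$ with $B(k)=o(k)$, then*

$$\gamma=2+\frac{n_r+n+\overline B}{m},\qquad \overline B=\sum_kB(k)P_k.\tag{6}$$

This includes superlinear rules, for which $x^*=0$. It also includes the condensed phase $\mu(1/c)<M$ with $0<c<\infty$. There $\gamma=2$, and a positive fraction of the links goes to a vanishing fraction of the nodes.

***II. Limits on predicting the exponent.***—Ref. [1] argues that the exponents of the Web cannot be computed from such models because the parameters are unknown. With nonlinear rules, even complete knowledge of the parameters may not be enough.

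Our examples are *two-rule trees*. They start from one node, and each new node sends one link. It uses rule 1 with probability $m_1$ and rule 2 with probability $m_2=1-m_1$.

**Theorem 3.** *For every $\varepsilon>0$ there is a two-rule tree with bounded rules and $\kappa\le1+\varepsilon$ whose connectivity distribution almost surely does not converge.*

So the constant $1$ in Theorem 1 cannot be increased. The condition is not necessary for each individual mixture, as Theorem 2 shows, and we do not classify all mixtures with $\kappa>1$.

**Theorem 4.** *Let $\gamma_A,\gamma_B>2$ and $\varepsilon>0$. There is a two-rule tree with $m_1=m_2=1/2$, whose rules are affine for large $k$, that settles with positive probability at each of two different points. Both limits are scale-free, with exponents within $\varepsilon$ of $\gamma_A$ and of $\gamma_B$.*

Two realizations of one model, grown from the same node, can thus have exponents near $2.1$ and near $2.7$. No fitness or node type is involved, and both rules favour popular nodes. These examples are built for the proofs and are not proposed as models of the Web.

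***III. Growth of individual nodes.***—The scaling relation asserted in [1] survives in every scale-free limit above.

**Proposition 2.** *Suppose $f_j(k)/k\to c_j<\infty$. Almost surely, if the network settles at $\theta$, every node satisfies $k_s(t)=t^{\beta+o(1)}$ with $\beta=\sum_j\theta_jc_j$. Hence, when $\beta>0$,*

$$\beta(\gamma-1)=1.\tag{7}$$

In Theorem 4 both exponents are random, but Eq. (7) holds in each of the two outcomes.

***IV. The state of the art.***—For affine rules, including their mixtures with uniform linking, rigorous results go back to [6–8]. For a single nonlinear rule, Eqs. (2) and (3) are due to Krapivsky, Redner and Leyvraz [9], and the non-universality of $\gamma$ is discussed in [10]. The corresponding limit theorems use branching processes [11,12] or fluid limits [13], and they concern one rule.

The closest rigorous work with several normalizations concerns nodes of several types. Jordan [14] treats linear rules with a Lyapunov function. Ben-Hamou, Broutin and Cazaux [15] treat two communities and the rule $d^\alpha$ with sufficiently small $\alpha$. They also explain why the branching embedding is lost.

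Mixtures of separately normalized rules are fitted to network data [16,17]. We know of no earlier convergence theorem for mixtures of different nonlinear degree rules. Random limits and non-convergence are known for the proportions of node *types* [18,19]. Theorems 3 and 4 concern the connectivity distribution of nodes without types.

We use the limit-path method of stochastic approximation [20] and a theorem of Pemantle [21]. The entropy function in the proof of Theorem 1 is adapted from the Lyapunov function of Hofbauer and Sandholm for perturbed best-response dynamics [22]. Their monotonicity assumption on payoffs is not available here, and inequality (13) below replaces it.

***V. Derivations.***

**(a) Limit paths and the two propositions.** Put $\hat q_k=\sum_{i>k}\hat p_i$. By the strong law, $\hat q_{-1}\to1$ and $\sum_{k\ge0}\hat q_k=\sum_kk\hat p_k\to M$. Since $\hat z_j\ge f_j(0)\hat q_{-1}$, the $\hat\theta_j$ are bounded.

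Fix $k$. The conditional probability that some node with at most $k$ links receives two links in one step is $O(1/t)$. Hence

$$\hat q_k(t+1)-\hat q_k(t)=\frac{\hat g_k\hat p_k-\hat q_k+e_{t+1}+O(1/t)}{t+1},$$

where the $e_t$ are bounded martingale differences. The series $\sum e_t/t$ converges almost surely. We work on the event of probability one where these statements hold for all $k$.

By the Arzelà–Ascoli theorem and weak* compactness, every sequence $t_i\to\infty$ has a subsequence with two properties. The functions $\hat q_k(\lfloor t_ie^\tau\rfloor)$ converge to limits $q_k(\tau)$, locally uniformly in $\tau\in\mathbb R$. The functions $\hat\theta_j(\lfloor t_ie^\tau\rfloor)$ converge to limits $\theta_j(\tau)$, weak* on bounded intervals. We call the result a *limit path*. Almost everywhere it satisfies

$$\dot q_k=J_k-q_k,\qquad \dot p_k=J_{k-1}-(1+g_k)p_k.\tag{8}$$

Here $p_k=q_{k-1}-q_k$, $g_k=\sum_j\theta_j(\tau)f_j(k)$, $J_k=g_kp_k$ and $q_{-1}=J_{-1}=1$. By Fatou's lemma,

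$$R(\tau):=M-\sum_{k\ge0}q_k(\tau)\ge0.$$

In particular $\sum_kp_k=1$ and $\sum_kkp_k=M-R$.

We often use the following fact. If $y$ is bounded on $\mathbb R$ and $\dot y=-by+h$ with $\inf b>0$, then

$$y(\tau)=\int_{-\infty}^\tau e^{-\int_u^\tau b}\,h(u)\,du.\tag{9}$$

The same holds with inequalities in place of both equalities.

Suppose the network settles at $\theta$. Then $g_k$ is constant on every limit path, and Eqs. (8) and (9) give $q_k\equiv Q_k$ by induction. Hence $\hat p_k\to P_k$.

If $g_k/k\to\beta>0$, then $Q_k/Q_{k-1}=1-(1+o(1))/(\beta k)$. So $Q_k$ is regularly varying with index $-1/\beta$, and $P_k=Q_k/g_k$ has index $-1-1/\beta$. If $\beta=0$, then $k\log(Q_k/Q_{k-1})\to-\infty$. This proves Proposition 1.

A sum of bounded nonnegative adapted variables and the sum of their conditional means are, almost surely, both finite or both infinite. In the second case their ratio tends to $1$ [23]. Applied to the increments of $k_s$, this gives $k_s\to\infty$, since $\hat g_k\ge\hat g_0\to g_0>0$. The increments of $\log(1+k_s)$ then have conditional means $(\beta+o(1))/t$. A second application proves Proposition 2.

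**(b) Proof of Theorem 1.**

*Step 1: the slope is strictly below one.* Suppose that numbers $z_j$ satisfy $z_j\ge\check f_j(M)$, strictly for every non-affine rule. Then

$$\sup_k\sum_j m_j\Delta f_j(k)/z_j<1.\tag{10}$$

Indeed, the affine rules contribute to Eq. (4) the constant

$$\beta_0=\sum_{j\ \rm affine}\frac{m_jc_j}{c_jM+f_j(0)}<1.$$

The other rules contribute at most $1-\beta_0$. In Eq. (10) their contribution is reduced by a fixed factor smaller than one.

Since $\kappa\le1$, all increments $\Delta f_j$ are bounded. So the $\hat z_j$ are bounded, and the $\hat\theta_j$ stay away from zero. By Eqs. (8) and (9), each $p_k$ has a positive lower bound common to all limit paths. Thus $\liminf\hat p_k>0$.

Let $\ell_j$ be a supporting line of $\check f_j$ at $M$. Then

$$\hat z_j=\check f_j(M)+o(1)+\sum_k\big(f_j(k)-\ell_j(k)\big)\hat p_k.$$

All differences $f_j(k)-\ell_j(k)$ are nonnegative, and one is positive if $f_j$ is not affine. So Eq. (10) applies to $z_j=\liminf\hat z_j$. There is therefore $\sigma\in(0,1)$ with $\hat g_{k+1}-\hat g_k\le\sigma$ for all $k$ and all large $t$.

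*Step 2: no links escape to infinity.* We have $\sum_k\hat g_k\hat p_k=M$ and

$$\sum_{k\ge K}\hat g_k\hat p_k\le\hat g_K\hat q_{K-1}+\sigma\sum_{k\ge K}\hat q_k .$$

On a limit path, $R_K=M-\sum_{0\le k<K}q_k$ therefore satisfies

$$\dot R_K=M-\sum_{0\le k<K}J_k-R_K\le-(1-\sigma)R_K+CKq_{K-1}.$$

The sequence $q_k$ is nonincreasing and summable, so $Kq_{K-1}\le M$ and $Kq_{K-1}\to0$. Equation (9) and dominated convergence give $R\equiv0$.

By Scheffé's lemma the convergence of $\hat q$ to $q(\tau)$ holds in $\ell^1$. Consequently

$$\theta_j(\tau)=\frac{m_j}{z_j(\tau)},\qquad z_j=\sum_kf_j(k)p_k=f_j(0)+\sum_{k\ge0}\Delta f_j(k)q_k,$$

and $\hat\theta(t_i)\to\theta(0)$. Since $\sum_{k\ge0}|\dot q_k|\le2M$, the $z_j$ are Lipschitz. So $|\dot\theta_j/\theta_j|\le\Lambda$ for some constant $\Lambda$.

*Step 3: every limit path is constant.* Split the flow of links according to the rule:

$$J_{jk}=\theta_jf_j(k)p_k,\qquad q_{jk}(\tau)=\int_0^\infty e^{-u}J_{jk}(\tau-u)\,du.$$

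Then $\dot q_{jk}=J_{jk}-q_{jk}$, $\sum_jq_{jk}=q_k$ and $\sum_kJ_{jk}=\sum_kq_{jk}=m_j$. Put $w_{jk}=J_{jk}/q_{jk}$ and $w_k=J_k/q_k$, so that $w_{-1}=1$.

The functions

$$\psi(w)=w-1-\log w,\qquad \chi(w)=w\log w-w+1$$

are convex and nonnegative. They satisfy

$$\psi+\chi=(w-1)\log w,\qquad (w-1)^2-w\psi=\chi.\tag{11}$$

Define $G_K=\sum_j\sum_{k=0}^Kq_{jk}\psi(w_{jk})$. It is bounded on $\mathbb R$ by the lower bounds of Step 1. We have

$$\frac{d}{d\tau}\big[q_{jk}\psi(w_{jk})\big]=(J_{jk}-q_{jk})\Big(\frac{\dot\theta_j}{\theta_j}+\frac{\dot p_k}{p_k}-\log w_{jk}\Big).$$

Because $\sum_k(J_{jk}-q_{jk})=0$, the terms containing $\dot\theta_j$ add up to at most $E_K=\Lambda\sum_{k>K}(J_k+q_k)$. Thus

$$\dot G_K\le E_K+\sum_{k=0}^K(J_k-q_k)\frac{\dot p_k}{p_k}-\sum_j\sum_{k=0}^Kq_{jk}(\psi+\chi)(w_{jk}).\tag{12}$$

To bound the middle sum, note that

$$\dot p_k=q_{k-1}(w_{k-1}-w_k)+p_k(w_k-1),\qquad \frac{J_k-q_k}{p_k}=g_k\psi'(w_k).$$

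Convexity of $\psi$ gives

$$(J_k-q_k)\frac{\dot p_k}{p_k}\le g_kq_{k-1}\big[\psi(w_{k-1})-\psi(w_k)\big]+q_k(w_k-1)^2.$$

Now sum by parts. The lower boundary term vanishes, and the upper one, $-g_{K+1}q_K\psi(w_K)$, is nonpositive. The coefficient of $\psi(w_k)$ is

$$g_{k+1}q_k-g_kq_{k-1}=q_k(g_{k+1}-g_k-w_k)\le q_k(\sigma-w_k).$$

Using Eq. (11), we obtain

$$\sum_{k=0}^K(J_k-q_k)\frac{\dot p_k}{p_k}\le\sum_{k=0}^Kq_k(\sigma\psi+\chi)(w_k).\tag{13}$$

The number $w_k$ is the average of the $w_{jk}$ with weights $q_{jk}/q_k$. Jensen's inequality, with Eqs. (12) and (13), therefore yields

$$\dot G_K\le-(1-\sigma)G_K+E_K.$$

Here $E_K\le2\Lambda M$ and $E_K\to0$ pointwise. By Eq. (9), $G_K(\tau)\to0$ as $K\to\infty$. But $G_K$ is nonnegative and nondecreasing in $K$, so it vanishes identically. Hence $J_k=q_k$, the path is constant, and $\theta(0)$ solves Eqs. (3).

*Step 4: the solution is unique.* For any solution, $\sum_{k\ge0}Q_k=\sum_kg_kP_k=M$. So $P$ is a strictly positive probability law with mean $M$. Equation (10) applies with $z_j=Z_j$ and gives $\sup_k(g_{k+1}-g_k)<1$.

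Let $\theta,\theta'$ be solutions and put $v_j=\log(\theta'_j/\theta_j)$. Consider the curve $\theta_je^{uv_j}$, $0\le u\le1$. By convexity in $u$, we have $g_{k+1}-g_k\le\sigma'$ along it for some $\sigma'\in(0,1)$. Hence $Q_k\le C(k+1)^{-1/\sigma'}$ uniformly in $u$.

Let $\bar v_k$ and $V_k$ be the mean and variance of $v_j$ under the weights $\theta_je^{uv_j}f_j(k)/g_k$. The function $\Phi(u)=\sum_{k\ge0}Q_k\bar v_k$ equals $\sum_jv_jm_j$ at both ends of the curve. Also $d\bar v_k/du=V_k$, and

$$S_k:=\frac{d\log Q_k}{du}=\sum_{i=0}^k\frac{\bar v_i}{1+g_i},\qquad |S_k|\le\|v\|_\infty\log\frac1{Q_k}.$$

These bounds justify termwise differentiation. With $b_k=Q_k(1+g_k)$ and $S_{-1}=0$,

$$\Phi'=\sum_kQ_kV_k+\sum_kb_kS_k(S_k-S_{k-1}).$$

The sequence $b_k$ decreases, because $b_k-b_{k+1}=Q_k(1+g_k-g_{k+1})>0$. Moreover,

$$2\sum_{k=0}^Kb_kS_k(S_k-S_{k-1})=\sum_{k=0}^K\Big[b_k(S_k-S_{k-1})^2+(b_k-b_{k+1})S_k^2\Big]+b_{K+1}S_K^2.$$

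So $\Phi'\ge Q_0V_0+b_0S_0^2/2$, which is positive unless $v=0$. Since $\Phi(0)=\Phi(1)$, we get $\theta=\theta'$. All subsequential limits of $\hat\theta(t)$ thus coincide. ∎

**(c) Proof of Theorem 2.** Clearly $\hat\theta_2\to n_r$. The function $\mu$ is nondecreasing, tends to infinity, and has $\mu(0)=n_r<M$. It is infinite when $x>0$ and $cx>1$. By monotone convergence, $\mu(x^*)\le M$. Thus $cx^*\le1$ if $c<\infty$, and $x^*=0$ if $c=\infty$.

On a limit path write $x(\tau)=\theta_1(\tau)$. If $c<\infty$, then $f(k)-ck=o(k)$, so $\hat z_1$ converges at each $\tau$ to

$$\frac m{x(\tau)}=\sum_k(f(k)-ck)p_k+cM=\sum_kf(k)p_k+cR.\tag{14}$$

Hence $\sum_{k\ge0}J_k=M-cxR$, and summing Eq. (8) gives

$$\dot R=-(1-cx)R.\tag{15}$$

*Upper bound.* Let $\bar x=\limsup\hat\theta_1$, and choose a limit path with $\hat\theta_1(t_i)\to\bar x$. Put

$$\bar g_k=n_r+\bar xf(k),\qquad \omega_k=g_k/\bar g_k,\qquad u_k=\bar g_kp_k-q_k,$$

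with $\omega_{-1}=1$ and $u_{-1}=0$. Since $x\le\bar x$ and $f$ is nondecreasing, $\omega_k$ is nonincreasing in $k$. Using $J_{k-1}=\omega_{k-1}(u_{k-1}+q_{k-1})$ and $(1+\bar g_k)p_k=u_k+q_{k-1}$ in Eq. (8), we find

$$\dot u_k=-(1+g_k)u_k+\bar g_k\big[\omega_{k-1}u_{k-1}+(\omega_{k-1}-\omega_k)q_{k-1}\big].$$

By Eq. (9) and induction, $u_k\ge0$.

To show $\bar x\le x^*$ we may assume $\bar x>0$. We claim that $\sum_ku_k(0)\le0$.

- If $c<\infty$, Eq. (14) shows that this sum is $(1-c\bar x)R(0)$. Either $c\bar x\ge1$, or Eqs. (9) and (15) force $R\equiv0$.
- If $c=\infty$, the boundedness of $\hat z_1(t_i)$ makes $k$ uniformly integrable, so $R(0)=0$. Fatou's lemma gives $\bar x\sum_kf(k)p_k(0)\le m$, and the claim follows.

Thus every $u_k(0)$ vanishes. This means that $q_k(0)=Q_k$ at $\theta=(\bar x,n_r)$. So $\mu(\bar x)\le M$ and $\bar x\le x^*$. This finishes the case $c=\infty$.

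*Convergence for $c<\infty$.* Take any limit path, mark quantities at $(x^*,n_r)$ by a star, and put $d_k=Q_k^*-q_k$. Then

$$\dot d_k=-(1+g_k^*)d_k+g_k^*d_{k-1}+(x^*-x)f(k)p_k.\tag{16}$$

So $d_k\ge0$. The sum $\sum_kd_k=\mu(x^*)-M+R$ is at most $R$, and it is nonincreasing in $\tau$ by Eq. (15). If $R\equiv0$, all $d_k$ vanish.

Otherwise, Eq. (15) and the bound $R\le M$ give $\int_{-\infty}^0(1-cx)\,d\tau<\infty$. Then $cx^*=1$, and $x^*-x$ is integrable at $-\infty$. By Eq. (16) and induction, $d_k(\tau)\to0$ as $\tau\to-\infty$. Since $d_k\le Q_k^*$, also $\sum_kd_k\to0$. A nonnegative nonincreasing function with this limit is zero, so again all $d_k$ vanish.

Equation (16) at $k=0$ now gives $x=x^*$. Equation (14) then shows that $\hat\theta_1(t)\to x^*$. For $f=k+n+B(k)$ it reads $m/x^*=M+n+\overline B$, which is Eq. (6). ∎

**(d) Two-rule trees with eventually affine rules.** Let $f_j$ be affine with slope $c_j$ for $k\ge D$. Put

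$$X(t)=(\hat q_0,\dots,\hat q_{D-1},\hat y),\qquad \hat y=\sum_{k\ge D}\hat q_k.$$

If $c_1=c_2=0$, we drop the last coordinate. Exactly,

$$X(t+1)=X(t)+\frac{Y_{t+1}-X(t)}{t+1}.\tag{17}$$

When the target has $k$ links, $Y_{t+1}$ is the unit vector with index $\min(k,D)$, or zero if that coordinate was dropped. The conditional mean of $Y_{t+1}-X(t)$ is $F(X(t))$, where $F$ is the smooth field

$$F_k=g_k(q_{k-1}-q_k)-q_k\quad(k<D),\qquad F_D=g_Dq_{D-1}-(1-\beta)y.$$

Here $g_k$ and $\beta$ are computed from $\theta_j=m_j/z_j$, with

$$z_j=f_j(0)+\sum_{k=0}^{D-1}\Delta f_j(k)q_k+c_jy.$$

At a zero of $F$ we have $q_k=Q_k$. Consider an eigenvector of the Jacobian there, with eigenvalue $\lambda$ and ${\rm Re}\,\lambda\ge0$. Put $v_j=\delta\theta_j/\theta_j=-\delta z_j/z_j$. The linearized equations for $k<D$ are

$$(\lambda+1+g_k)\frac{\delta q_k}{q_k}=(1+g_k)\frac{\delta q_{k-1}}{q_{k-1}}+\sum_l\frac{\theta_lf_l(k)}{g_k}v_l .$$

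Their solution is $\delta q_k=q_k\sum_lH_{kl}v_l$, where

$$H_{kl}(\lambda)=\sum_{i=0}^k\frac{\theta_lf_l(i)}{g_i(1+g_i)}\prod_{h=i}^k\Big(1+\frac{\lambda}{1+g_h}\Big)^{-1}.\tag{18}$$

Each factor of the product has modulus at most $1$, so $|H_{kl}|\le k+1$. Define the $2\times2$ matrix

$$T_{jl}(\lambda)=\frac1{z_j}\sum_{k=0}^{D-1}\Delta f_j(k)\,q_kH_{kl}(\lambda).\tag{19}$$

When $c_1=c_2=0$, the remaining condition is $v=-Tv$. In that case $\lambda$ is an eigenvalue if and only if $\det(I+T(\lambda))=0$.

**(e) Proof of Theorem 3.** The example has a delayed negative feedback: more activity of rule 2 raises its normalization only much later.

Let $a=1+\varepsilon/2$, let $L$ be large, and put $D=3L$ and $m_2=2^{-L}$. Let $\eta=\eta_0L^{1/a-1}$, with a constant $\eta_0$ fixed below. Take

$$f_1(k)=m_1+a\big(\min(k,3L)-L-28\big)^+,$$

$$f_2(k)=m_2+\mathbf 1_{k\ge L}+\eta\big(\min(k,3L)-2L\big)^+.$$

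Since $\check f_j\ge m_j$, we have $\kappa\le a+\eta\le1+\varepsilon$ for large $L$.

*Location of the zeros.* For each $L$ choose any zero of $F$ in the simplex $1\ge q_0\ge\dots\ge q_{D-1}\ge0$. There $\theta_j\le1$, so $g_k\le1$ for $k<L$ and $q_{L-1}\le2^{-L}$. It follows that $\theta_1=1-O(L2^{-L})$ and $q_{L-1}\sim2^{-L}$. For $0\le i<2L$,

$$g_{L+i}=\rho_i(\theta_2)(1+O(\eta)),\qquad \rho_i(x)=1+x+a(i-28)^+.$$

Uniformly in $x\in[0,1]$, as $N\to\infty$,

$$\prod_{i=0}^N\frac{\rho_i}{1+\rho_i}\sim W(x)N^{-1/a},\qquad W(x)=\Big(\frac{1+x}{2+x}\Big)^{28}\frac{\Gamma((2+x)/a)}{\Gamma((1+x)/a)}.$$

The function $W$ is positive and continuous. It is nondecreasing, being a limit of increasing functions. The errors $O(\eta)$ change $\log q_k$ by $O(\eta\log L)\to0$.

Fix $\eta_0$ by $\eta_0W(1/3)\int_1^2u^{-1/a}du=1$. Then

$$2^L\eta\sum_{k=2L}^{3L-1}q_k=\frac{W(\theta_2)}{W(1/3)}+o(1).$$

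The equation $\theta_2z_2=m_2$ becomes $\theta_2[2+W(\theta_2)/W(1/3)]=1+o(1)$. Therefore

$$\theta_2\to\frac13,\qquad \frac{\eta}{z_2}\sum_{k=2L}^{3L-1}q_k\to\frac13.\tag{20}$$

*Instability.* Equation (19) gives $T_{1l}=O(L^22^{-L})$ and $|T_{2l}|\le3L$. Hence $\det(I+T)=1+T_{22}+o(1)$.

Put $\lambda=a\zeta/\log L$, with $\zeta$ in a compact subset of ${\rm Re}\,\zeta\ge0$, and write $\rho_i=\rho_i(1/3)$. Consider the coefficients in Eq. (18) for $l=2$.

- Those with index below $L$ sum to $O(L2^{-L})$. In particular $H_{L-1,2}\to0$.
- The part of $f_2$ proportional to $\eta$ contributes $O(\eta)$ in total.
- The rest of the coefficient with index $L+i$ is at most $C/(1+i)^2$, and tends to $1/[3\rho_i(1+\rho_i)]$.

For fixed $i$ and uniformly in $2L\le k<3L$,

$$\sum_{h=L+i}^k\frac1{1+g_h}=\frac{\log L}a+O(1),$$

and the sum of the squares of these terms is bounded. So the corresponding product in Eq. (18) tends to $e^{-\zeta}$. By dominated convergence and Eq. (20),

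$$\det(I+T)\to1+Ue^{-\zeta},\qquad U=\frac19\sum_{i\ge0}\frac1{\rho_i(1+\rho_i)},$$

locally uniformly. Each of the first $29$ terms contributes $1/28$ to $U$, so $U>1$.

The limit is nonzero at $\zeta=0$ and vanishes at $\zeta=\log U+{\rm i}\pi$. By Hurwitz's theorem, for large $L$ the Jacobian has an eigenvalue with positive real part. It is also invertible. The zeros were chosen arbitrarily, so this holds at all zeros once $L$ is large. They are isolated, and hence finite in number.

*Non-convergence.* Pemantle's theorem [21, Theorem 1] applies to a recursion

$$X(t+1)=X(t)+\frac{F(X(t))+e_{t+1}}{t+1}$$

with smooth $F$ and bounded martingale differences $e_t$. Suppose that the Jacobian at a zero has an eigenvalue with positive real part. Suppose also that, near this zero, the conditional mean of $(e_{t+1}\cdot u)^+$ has a positive lower bound uniform over unit vectors $u$. Then convergence to that zero has probability zero.

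The noise condition holds here. Near each zero, $Y_{t+1}$ takes each of its $D+1$ affinely independent values with probability bounded below. Finally, by Eq. (17) and the convergence of $\sum e_t/t$, any limit of $X(t)$ must be a zero of $F$. So $X(t)$ almost surely has no limit. ∎

**(f) Proof of Theorem 4.** Take $m_1=m_2=1/2$ and

$$f_1(k)=D^{-1}+\mathbf 1_{k\ge1}+c_1(k-D)^+,$$

$$f_2(k)=1+K^4\,\mathbf 1_{k\ge K}+c_2(k-D)^+.$$

We choose first $K$, then $c_1,c_2$, and finally $D$.

*The auxiliary case $D=\infty$.* Omit $D^{-1}$ and the linear tails, and write $x=\theta_2$. Then $Z_1=Q_0=x/(1+x)$, so the first of Eqs. (3) gives $\theta_1=(1+x)/(2x)$. With $g=\theta_1+x$, the second becomes

$$2x(1+K^4Q_{K-1})=1,\qquad Q_{K-1}=\frac x{1+x}\Big(\frac g{1+g}\Big)^{K-1}.$$

As $K\to\infty$, the left side tends to $2x$ for fixed $x$. For $x=u/K^2$ with $u$ fixed it tends to $2u^2$. The intermediate value theorem gives two solutions:

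$$\theta^A\to(3/2,\,1/2),\qquad \theta^B\sim\big(K^2/\sqrt2,\ K^{-2}/\sqrt2\big).$$

At either solution, Eq. (19) gives

$$T_{11}=0,\qquad T_{12}=\frac1{\lambda+1+x},\qquad T_{2l}=(1-2x)H_{K-1,l}.$$

At $\theta^A$, the factor $1-2x\le K^4Q_{K-1}$ is exponentially small. So $\det(I+T)=1+o(1)$, uniformly in ${\rm Re}\,\lambda\ge0$.

At $\theta^B$, $g$ is of order $K^2$, so the terms $i\ge1$ of Eq. (18) sum to $O(1/K)$. Thus $T_{21}=O(1/K)$. The term $i=0$ of $H_{K-1,2}$ is

$$\frac1{\lambda+1+x}\Big(1+\frac\lambda{1+g}\Big)^{1-K}.$$

Its second factor differs from $1$ by at most $K|\lambda|/(1+g)$. Hence, uniformly in ${\rm Re}\,\lambda\ge0$,

$$\det(I+T)=1+\frac1{\lambda+1+x}+O(1/K),$$

and the middle term has positive real part.

For large $K$ we therefore have $|\det(I+T)|\ge1/2$ on ${\rm Re}\,\lambda\ge0$ at both solutions. Since $\theta^B_1\to\infty$ and $\theta^B_2\to0$, the linear equations

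$$\sum_jc_j\theta_j^A=\frac1{\gamma_A-1},\qquad \sum_jc_j\theta_j^B=\frac1{\gamma_B-1}\tag{21}$$

have a solution with $c_1,c_2>0$ for large $K$. Fix such $K$, $c_1$ and $c_2$.

*Large finite $D$.* On small fixed neighbourhoods of $\theta^A$ and $\theta^B$, $\beta$ stays below $1$. There the $g_k$ with $k\le D$ are bounded independently of $D$. So $Q_{D-1}$ and

$$y=\sum_{k\ge D}Q_k=\frac{g_DQ_{D-1}}{1-\beta}$$

are exponentially small in $D$, together with their first derivatives in $\theta$.

The map $\log\theta\mapsto(\log\theta_jZ_j)_j$ thus converges in $C^1$ to its auxiliary version. The Jacobian of the latter at the two solutions is the invertible matrix $I+T(0)$. Both solutions persist and tend to $\theta^A,\theta^B$ as $D\to\infty$. By Eq. (21), their exponents tend to $\gamma_A,\gamma_B$.

Each solution gives a zero $X^*$ of $F$. Suppose its Jacobian had an eigenvalue with ${\rm Re}\,\lambda\ge0$. The last linearized equation is

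$$(\lambda+1-\beta)\,\delta y=g_D\,\delta q_{D-1}+q_{D-1}\,\delta g_D+y\,\delta\beta .$$

It gives $|\delta y|\le CDq_{D-1}|v|$. Hence $v\ne0$ and $|(I+T)v|=o(1)|v|$ as $D\to\infty$.

Only $k=0$ and $k=K-1$ contribute to Eq. (19). So $T$ converges, uniformly in ${\rm Re}\,\lambda\ge0$, to the auxiliary matrix, for which $(I+T)^{-1}$ is uniformly bounded. This is a contradiction for large $D$. Both zeros are therefore linearly stable.

*Both zeros are reached.* Lyapunov's theorem gives a positive definite quadratic form $V$ in $X-X^*$ with $\nabla V\cdot F\le-c'V$ on a neighbourhood $\{V\le h\}$, where $c',h>0$. While $X(t)$ is in this neighbourhood, Eq. (17) gives

$$\mathbb E[V_{t+1}\mid\text{past}]\le\Big(1-\frac{c'}{t+1}\Big)V_t+\frac C{(t+1)^2}.$$

So $V_t+C/t$, stopped on exit, is a nonnegative supermartingale. Starting at time $t_0$, the probability of ever leaving is at most $(V_{t_0}+C/t_0)/h$. If the process stays, $V_t$ converges and $\sum V_t/t<\infty$, so $V_t\to0$.

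It remains to reach a state near $X^*$ at a large time $t_0$. By Eqs. (3), $P$ has mean $1$. Take $\lfloor(t_0-1)P_k\rfloor$ nodes with $k$ links for each $k\ge1$. Let one further node take the rest of the $t_0-1$ links, and add nodes without links to make $t_0$ nodes in all.

This list is realized by a growing tree: arrange it in decreasing order and fill the nodes in order of birth. That history has positive probability, and its state tends to $X^*$ as $t_0\to\infty$. So $X(t)\to X^*$ with positive probability. On this event the network settles at the corresponding solution, and Proposition 1 completes the proof. ∎
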